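\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{claim}{Claim}
\def\qed{\hfill $\Box$\vspace{2ex}}
\newcommand{\Ct}{{\cal C}_t}

\begin{document}

\title{Elimination orderings for graphs with no induced biclique and no
induced subdivision of a fixed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graphs in which no induced subgraph is $K_{s,s}$ or a
subdivision of a fixed graph $H$. We prove that every such graph has a
vertex whose neighborhood has stability number at most a polynomial in
$s$, however large its cliques are. This extends the theorem of K\"uhn
and Osthus on induced subdivisions from degrees to stability numbers.
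It yields a constant-factor approximation for the maximum weight stable
set problem in these graphs. We also derive results on several related
classes, among them a conjecture of Dallard, Milani\v{c}, Munaro and
Yang.
\end{abstract}

\section{Introduction}

The \emph{stable degree} of a vertex $v$ is $\alpha(N(v))$, the largest
size of a stable set in its neighborhood. The
\emph{$\alpha$-degeneracy} of a graph is the least $c$ such that each of
its nonempty induced subgraphs has a vertex of stable degree at most
$c$. Throughout, \emph{contains} means ``has an induced subgraph
isomorphic to'', and \emph{$H$-free} means ``does not contain $H$''. A
subdivision is \emph{proper} if every edge is subdivided at least once.
A proper subdivision of $K_h$ contains a subdivision of every graph on
$h$ vertices.

Dirac~\cite{dirac} proved that chordal graphs have $\alpha$-degeneracy
at most~1. Chudnovsky and Seymour~\cite{cs} proved that in an
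even-hole-free graph some neighborhood is a union of two cliques, and
Pinchasi~\cite{pinchasi} bounded the $\alpha$-degeneracy of intersection
graphs of pseudo-disks. Maffray, Trotignon and
Vu\v{s}kovi\'c~\cite{mtv} gave a general method for finding a vertex
with a simple neighborhood, which was developed further in~\cite{actv}.
The algorithmic uses of $\alpha$-degeneracy are studied
in~\cite{aadk,yb}.

The three classes above exclude a biclique and the proper subdivisions
of a complete graph. The biclique is needed, since $K_{s,s}$ has
$\alpha$-degeneracy $s$. The problem treated here is whether these two
exclusions always suffice. We show that they do: \emph{a $K_{s,s}$-free
graph that contains no proper subdivision of $K_h$ has
$\alpha$-degeneracy at most $s^{O(h^2)}$.} This covers, for instance,
the $K_{s,s}$-free string graphs, and the $K_{s,s}$-free graphs that
exclude a fixed induced minor.

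\

K\"uhn and Osthus~\cite{ko} proved that a graph of large average degree
has a $K_{s,s}$ subgraph or contains a subdivision of $H$. Polynomial
bounds are due to Gir\~ao and Hunter~\cite{gh} and to Bourneuf,
Buci\'c, Cook and Davies~\cite{bbcd}. For our graphs these theorems give
a bound that grows with the clique number. Such a dependence cannot
always be removed by passing to stability numbers. For treewidth this
was shown by Chudnovsky and Trotignon~\cite{ct}, and for degeneracy see
Remark~\ref{r:example}.

Bla\v{z}ej et al.~\cite{bghm} asked for which $H$ bicliques are the only
obstruction to bounded $\alpha$-degeneracy in $H$-free graphs. Our
problem is the counterpart of their question for subdivisions; we have
not seen it stated in this generality. They obtained bounds when $H$ is
$P_5$ or a once-subdivided star, and an $O(\log n)$ bound for
$K_{2,s}$-free graphs with dominated balanced separators. Their
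conjecture that the answer is positive for all paths follows from work
of Hajebi and Spirkl~\cite{hs}, with bounds at least exponential in $s$.
That conjecture is the case of our theorem in which $H$ is a path.

Dallard, Milani\v{c}, Munaro and Yang~\cite{dmmy} conjectured that
fractionally tree-$\alpha$-fragile classes have bounded
$\alpha$-degeneracy, and this is listed as open in~\cite{munaro}. We
deduce it in Section~\ref{sec:other}.

\

Our proof has some resemblance to that of~\cite{mtv}. There, an extremal choice
forces a neighborhood to be attached to the rest of the graph, and a
complicated neighborhood so attached yields a forbidden configuration.
Also, graphs are split into overlapping blocks $C\cup N(C)$, and the
overlaps are controlled by counting stable sets. We use similar blocks and
a count of stable vertices to make an extremal choice. It forces the boundary of
every set of moderate size to include a large stable set, and this
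stronger attachment lets us build a subdivision of $K_h$.

The resulting graphs are a version, for the stability number, of the
sublinear expanders of Koml\'os and Szemer\'edi~\cite{ks}. Removing
vertices of high degree and then collecting many small expanders is a
known strategy in that setting, see~\cite{hkl}. Random paths obtained by
duality are used to find induced structures in~\cite{kl,cel}. Working
from a maximum stable set, as we do, is also the approach
of~\cite{pinchasi,bghm}.

\

We end the introduction with some notation. For a set $B$ of vertices,
$N(B)$ is the set of vertices outside $B$ with a neighbor in $B$,
$N[B]=B\cup N(B)$, and $\alpha(B)=\alpha(G[B])$. Two vertices
\emph{touch} if they are equal or adjacent. For an integer $t$, let
$\Ct$ be the class of graphs that contain no proper subdivision of $K_t$
and no bipartite graph of average degree at least $t$. This class is
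hereditary, and its members are $K_{t,t}$-free. We have not tried to
optimize any constant.

\section{Finding an elimination ordering}

Everything rests on the following statement.

\begin{theorem}\label{t:tech}
There is an absolute constant $t_0$ with the following property. Let
$t\ge t_0$, let $G\in\Ct$, and let $I$ be a stable set of $G$. Then at
most $\alpha(G)/2$ vertices of $I$ have stable degree at least
$t^{10000}$.
\end{theorem}

Its proof occupies Section~\ref{sec:proof}. In this section we combine
it with the polynomial form of the K\"uhn--Osthus theorem.

\begin{theorem}[Gir\~ao and Hunter \cite{gh}]\label{t:gh}
There is a constant $C_0$ such that, for all $s,h\ge2$, every graph of
average degree at least $s^{C_0h^2}$ has a (not necessarily induced)
$K_{s,s}$ subgraph or contains a proper subdivision of $K_h$.
\end{theorem}

\begin{theorem}\label{t:main}
There is a constant $C$ such that, for all $s,h\ge2$, every
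$K_{s,s}$-free graph $G$ that contains no proper subdivision of $K_h$
has $\alpha$-degeneracy at most $s^{Ch^2}$. Moreover, in every maximum
stable set of $G$, at least half of the vertices have stable degree at
most $s^{Ch^2}$.
\end{theorem}
{\it Proof.} In a bipartite graph every $K_{s,s}$ subgraph is induced.
So Theorem~\ref{t:gh} gives $G\in\Ct$ for
$t=\max\{t_0,h,\lceil s^{C_0h^2}\rceil\}$. Apply Theorem~\ref{t:tech} to
a maximum stable set, in $G$ and in each induced subgraph of $G$. \qed

The next corollary uses an argument of Wagon~\cite{wagon}.

\begin{corollary}\label{c:cliques}
A nonempty graph as in Theorem~\ref{t:main} has a vertex whose
neighborhood is a union of at most $s^{Csh^2}$ sets of stability number
less than $s$. For $s=2$ these sets are cliques.
\end{corollary}
{\it Proof.} Let $v$ have stable degree at most $c=s^{Ch^2}$, and let
$Z$ be a maximum stable set in $N(v)$. For $A\subseteq Z$ with $|A|=s$,
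the common neighbors of $A$ have stability number less than $s$. For
$1\le|A|<s$, the vertices $u\in N(v)$ with $N[u]\cap Z=A$ have stability
number at most $|A|$, since $Z$ is maximum. These sets cover $N(v)$, and
there are at most $c^s$ of them. \qed

We can now apply the algorithm of~\cite{aadk,yb}, which we recall. Fix
$s$ and $h$, and let $c=\lceil s^{Ch^2}\rceil$.

\begin{algorithm}\rm\
\begin{description}
\item[\sc Input:] An $n$-vertex graph $G$ as in Theorem~\ref{t:main},
with weights $f\ge0$.
\item[\sc Output:] A stable set of weight at least $1/c$ times the
maximum.
\item[\sc Method:] Step 1. By exhaustive search, order the vertices as
$v_1,\dots,v_n$ so that each $v_i$ has stable degree at most $c$ in
$G[\{v_i,\dots,v_n\}]$.

Step 2. For $i=1,\dots,n$, let $q_i$ be the sum of $p_j$ over the
neighbors $v_j$ of $v_i$ with $j<i$, and let
$p_i=\max\{0,f(v_i)-q_i\}$.

Step 3. Start with $Z=\emptyset$. For $i=n,\dots,1$, add $v_i$ to $Z$ if
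$p_i>0$ and $v_i$ has no neighbor in $Z$. Return $Z$.
\item[\sc Complexity:] $O(n^{c+3})$.
\end{description}
\end{algorithm}
{\it Proof.} The ordering exists by Theorem~\ref{t:main}. We have
$f(v_i)\le p_i+q_i$, with equality if $v_i\in Z$. Every $v_j$ with
$p_j>0$ is in $Z$ or has a later neighbor in $Z$, so
$f(Z)\ge\sum_jp_j$. When $p_i+q_i$ is summed over any stable set, each
$p_j$ is counted at most $c$ times. \qed

An approximation scheme is not to be expected. For $s=4$ and $h=5$ the
class includes all subcubic graphs, where the problem is
APX-hard~\cite{bf}.

\section{Proof of Theorem~\ref{t:tech}}\label{sec:proof}

In this section $t\ge t_0$, where $t_0$ is a sufficiently large absolute
constant. Numerical inequalities stated without comment hold for this
reason.

A \emph{$k$-system} in $G$ is a stable set $I$ together with, for each
$v\in I$, a stable set $A_v\subseteq N(v)$ of size $k$. The elements of
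$A_v$ are the \emph{legs} of $v$. For $J\subseteq I$, let
$U(J)=J\cup\bigcup_{v\in J}A_v$. The vertices counted in
Theorem~\ref{t:tech} form a $t^{10000}$-system, so it suffices to prove
the following stronger statement.

\begin{theorem}\label{t:system}
Let $G\in\Ct$, let $k=t^{10000}$, and let $I$ be a $k$-system in $G$
with $\alpha(U(I))=a$. Then
$$|I|\le a\left(\frac12-\frac1{\ln(a+k)}\right).$$
\end{theorem}

We first show that an expander in $\Ct$ has few vertices whose stable
degree is close to the largest one (Lemma~\ref{l:few}). Then we show how
to find expanders in a system (Lemma~\ref{l:expander}). Alternating the
two lets us halve the largest stable degree repeatedly. The vertices set
aside on the way have small stability number, and Lemma~\ref{l:compress}
lets us restore them cheaply.

Call $w:V(G)\to\mathbb R_{\ge0}$ \emph{admissible} if its sum $w(Z)$
over every stable set $Z$ is at most~1. We allow a random vertex $y$ to
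be undefined with some probability; then $w(y)=0$ and $y$ touches
nothing. Say that $y$ is \emph{$g$-spread} if
$\mathbb E[w(y)]\le1/g$ for every admissible $w$. For example, a uniform
vertex of a stable set $X$ is $|X|$-spread. Taking for $w$ a multiple of
the indicator function of a set $F$, we get
\begin{equation}\label{e:hit}
\Pr[y\in F]\le\alpha(F)/g\quad\text{whenever $y$ is $g$-spread.}
\end{equation}

\begin{lemma}\label{l:touch}
In a graph of $\Ct$, two independent $g$-spread random vertices $y,z$
touch with probability at most $2t/g$.
\end{lemma}
{\it Proof.} If $Z$ and $Z'$ are stable then $G[Z\cup Z']$ is bipartite,
so at most $t(|Z|+|Z'|)$ pairs of $Z\times Z'$ touch. Fix a nonempty
stable set $Z$ and put $w(u)=\max\{0,|N[u]\cap Z|-t\}$. Applying the
last bound to stable sets $Z'$ on which $w$ is positive shows that
$w/(t|Z|)$ is admissible. Let $p(v)$ be the probability that $z$ touches
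$v$. Then
$$p(Z)=\mathbb E\,|N[z]\cap Z|\le t+\mathbb E[w(z)]\le t+t|Z|/g.$$
This holds for every stable $Z$, so $\max\{0,p-t/g\}/t$ is admissible.
Hence $\mathbb E[p(y)]\le t/g+t/g$. \qed

A graph $G$ is an \emph{$r$-expander} if every $B\subseteq V(G)$ with
$r\le\alpha(B)\le\alpha(G)/2$ satisfies
$\alpha(N(B))\ge\alpha(B)/\ln^3\alpha(B)$.

\begin{lemma}\label{l:few}
Let $T\ge3$ and $S\ge(t\ln T)^{60}$. Let $G\in\Ct$ be an
$(S/2)$-expander in which all stable degrees are at most $T$. Then the
set of vertices of stable degree at least $S$ has stability number less
than $(t\ln T)^{60}$.
\end{lemma}
{\it Proof.} Suppose that $X$ is a stable set of at least
$(t\ln T)^{60}$ such vertices. For $i\ge1$ put
$$u_i=(\ln^4S+i)^{1/4},\qquad g_i=e^{u_i/4}.$$
An \emph{arm} from $x$ is a path $xp_1\cdots p_r$ with $r\ge0$, not
necessarily induced. Its \emph{inner} vertices are $p_1,\dots,p_r$, and
$p_i$ is its \emph{$i$-th vertex}. A \emph{link} from $x$ to $x'$
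consists of an arm from $x$ and an arm from $x'$ whose last vertices
touch.

\begin{claim}\label{c:grow}
Let $x\in X$, and let $F_1,F_2,\dots$ be sets with
$\alpha(F_i)\le g_i$. The last vertices of the arms from $x$ with
$p_i\notin F_i$ for all $i$ form a set of stability number greater than
$\alpha(G)/2$.
\end{claim}
{\it Proof.} Put $F_i^*=F_1\cup\dots\cup F_i$, $B_0=\{x\}$ and
$B_i=B_{i-1}\cup(N(B_{i-1})\setminus F_i^*)$. Since the sets $F_i^*$
increase, no vertex of $B_{i+1}\setminus B_i$ has a neighbor in
$B_{i-1}$. Hence every vertex of $B_i$ ends an arm of the required kind,
and the numbers $b_i=\alpha(B_i)$ satisfy
$$b_{i+1}\ge b_{i-1}+\alpha(N(B_i))-\alpha(F^*_{i+1}).$$
Suppose that $b_i\le\alpha(G)/2$ for all $i$. We show by induction that
$\ln b_i\ge u_i/2$ for all $i\ge1$, which is absurd as $u_i$ is
unbounded.

For $i=1,2$ this follows from $b_2\ge b_1\ge S-g_1\ge S/2$. Assume it up
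to some $i\ge2$. Then $u_{i+1}\le2\ln b_i+1$, and so
$$\alpha(F^*_{i+1})\le(i+1)g_{i+1}\le u_{i+1}^4e^{u_{i+1}/4}
\le\frac{b_i}{2\ln^3b_i}.$$
By expansion,
$$b_{i+1}\ge b_{i-1}+\frac{b_i}{2\ln^3b_i}
\ge b_{i-1}\Bigl(1+\frac1{2\ln^3b_{i-1}}\Bigr).$$
Thus $\ln b_{i+1}\ge\ln b_{i-1}+1/(4\ln^3b_{i-1})$, which gives
$\ln^4b_{i+1}\ge\ln^4b_{i-1}+1\ge u_{i+1}^4/16$. \qed

\begin{claim}\label{c:link}
For all $x,x'\in X$ there is a random link from $x$ to $x'$ such that,
for every $i\ge1$, the $i$-th vertex of each of its arms is
$g_i$-spread.
\end{claim}
{\it Proof.} Consider the following finite game. The first player picks
a link. The second picks a side $\sigma\in\{1,2\}$, an index
$i\le|V(G)|$ and an extreme point $w$ of the polytope of admissible
functions. The first player pays $g_iw(p)$, where $p$ is the $i$-th
vertex of arm $\sigma$, and pays nothing if that arm is too short.

Fix a mixed strategy of the second player. Let $w_{\sigma,i}$ be the
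mean of $w$ conditional on $(\sigma,i)$, or $0$ if this pair is never
played. It is admissible, so
$F_{\sigma,i}=\{v:w_{\sigma,i}(v)>1/g_i\}$ has stability number at most
$g_i$. Apply Claim~\ref{c:grow} to $x$ with the sets $F_{1,i}$, and to
$x'$ with the sets $F_{2,i}$. The two resulting sets have stability
number greater than $\alpha(G)/2$, so a vertex of one touches a vertex
of the other. This gives a link whose expected payment is at most~1.

By the minimax theorem, some random link has expected payment at most~1
against every choice of the second player. This is the claim. \qed

Choose $x_1,\dots,x_t$ independently and uniformly in $X$. Then,
independently for each $a<b$, choose a link from $x_a$ to $x_b$ as in
Claim~\ref{c:link}. Put $g=(t\ln T)^{15}$ and
$\ell=\lceil(t\ln T)^4\rceil$. We have $g_i\ge g$ for all $i$, and
$g_j\ge\exp(j^{1/4}/4)\ge Tj^4$ for $j>\ell$.

Condition on $x_1,\dots,x_t$ and consider two arms of different links.
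If $i,j\le\ell$, the $i$-th vertex of one touches the $j$-th vertex of
the other with probability at most $2t/g$, by Lemma~\ref{l:touch}. If
$i\le j$ and $j>\ell$, this probability is at most $T/g_j\le j^{-4}$,
by~(\ref{e:hit}) applied to the closed neighborhood of the $i$-th
vertex. So the probability that inner vertices of the two arms touch is
at most
$$\frac{2t\ell^2}{g}+\sum_{j>\ell}2j\cdot j^{-4}\le9t^{-6}.$$
For $c\notin\{a,b\}$, the vertex $x_c$ is $g$-spread and independent of
the link from $x_a$ to $x_b$. So the same estimate bounds the
probability that $x_c$ touches an inner vertex of a given arm of this
link.

There are fewer than $t^2$ arms, and hence at most $t^4$ events of these
two kinds. Two of the $x_a$ coincide with probability at most $t^2/|X|$.
Therefore there is an outcome in which $x_1,\dots,x_t$ are distinct and
none of the events occurs.

For each $a<b$, take a shortest path from $x_a$ to $x_b$ in the subgraph
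induced by the vertices of their link. Its length is at least~2 because
$X$ is stable, and its interior consists of inner vertices. These paths
together induce a proper subdivision of $K_t$, a contradiction. \qed

Now let $I$ be a $k$-system, for any $k\ge t$. Put $\delta=10^{-4}$ and,
for $x\ge0$ and $1/3\le\lambda\le1/2$,
$$\theta(x)=\frac1{\ln(x+k)},\qquad
\psi_\lambda(x)=x\,(\lambda-\delta\theta(x)).$$
Note that $0<\psi_\lambda'<1$. Let $W\subseteq V(G)$ and
$J\subseteq I\setminus W$. The \emph{block} of $J$ is
$G_W(J)=G[U(J)\setminus W]$, and the \emph{cost} of $J$ is
$c_W(J)=\alpha(G_W(J))$. Say that $J$ is \emph{$(\lambda,W)$-heavy} if
$|J|>\psi_\lambda(c_W(J))$. A heavy set is nonempty and satisfies
$c_W(J)/4<|J|\le c_W(J)$.

\begin{lemma}\label{l:expander}
The block of an inclusion-minimal $(\lambda,W)$-heavy set $J$ is a
$(k/10)$-expander.
\end{lemma}
{\it Proof.} We work in $G_W(J)$ and write $n=c_W(J)$ and
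$\psi=\psi_\lambda$. Let $B$ be a set with $k/10\le b=\alpha(B)\le n/2$,
and put $x=\alpha(N(B))$. We may assume $x<b$.

Let $J_1=J\cap B$ and $J_2=J\setminus N[B]$. The block of $J_1$ lies in
$B\cup N(B)$, so its cost is at most $b+x$. The block of $J_2$ is
disjoint from $B$, and the vertices outside $N[B]$ have stability number
at most $n-b$. So the cost of $J_2$ is at most $n-b+x$. Both costs are
less than $n$, so $J_1$ and $J_2$ are proper subsets of $J$ and are not
heavy. Since $|J\cap N(B)|\le x$,
$$\psi(n)<|J|\le\psi(b+x)+\psi(n-b+x)+x\le\psi(b)+\psi(n-b)+3x.$$
As $\theta$ is decreasing and $n\ge2b$, it follows that
$$3x>\delta b\,(\theta(b)-\theta(2b))
\ge\frac{\delta b\ln(12/11)}{\ln^2(12b)}\ge\frac{3b}{\ln^3b}.$$
\qed

\begin{lemma}\label{l:base}
Let $k\ge t$, and let $I$ be a nonempty $k$-system in a graph of $\Ct$
with $a=\alpha(U(I))\le3|I|$. Then $k<4(t\ln a)^{60}$.
\end{lemma}
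{\it Proof.} The set $I$ is $(1/3,\emptyset)$-heavy. Let $J$ be a
minimal heavy subset. Its block is a $(k/10)$-expander, and every vertex
of $J$ has stable degree at least $k$ in it. In particular its cost is
at least $k$, so $|J|>k/4$. If $k\ge4(t\ln a)^{60}$, this contradicts
Lemma~\ref{l:few} with $T=a$ and $S=k$. \qed

The last lemma is proved by dependent random choice~\cite{fs}.

\begin{lemma}\label{l:compress}
Let $G$ be $K_{t,t}$-free, let $m\ge1$, and let $W\subseteq V(G)$
satisfy $\alpha(W)\le m$. Among any $M$ subsets of $W$ of size at most
$q$, repetitions allowed, there are at least $(8tm)^{-t^2q}M$ whose
union has stability number at most $tq$.
\end{lemma}
{\it Proof.} We may assume $W\ne\emptyset$. Put $\gamma=(8tm)^{-t^2}$.
We show that for every probability measure $\nu$ on $W$ there is a set
$F$ with $\alpha(F)<t$ and $\nu(F)\ge\gamma$. The lemma follows: cover
each subset by a $q$-tuple of vertices of $W$, and treat the coordinates
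in turn. Each time, take for $\nu$ the distribution of that coordinate
over the remaining tuples, and keep those in which it lies in $F$.

Suppose that no such $F$ exists. Then every single vertex has measure
less than $\gamma$, and so has the common neighborhood of any stable
$t$-set.

Let $A\subseteq W$ with $\nu(A)\ge4t\gamma$, and let $D$ be the set of
$y\in A$ with $\nu(A\setminus N(y))\le\nu(A)/(2t)$. A stable $t$-set in
$D$ would have a common neighborhood of measure at least $\nu(A)/2$. So
$\alpha(D)<t$ and $\nu(D)<\gamma$. Thus $\nu(A\setminus D)\ge\nu(A)/2$,
and each $y\in A\setminus D$ has $\nu(A\setminus N[y])\ge\nu(A)/(4t)$.
Iterating, we see that if $\nu(A)\ge(4t)^t\gamma$, then $t$ independent
samples from $\nu$ form a stable $t$-set in $A$ with probability at
least $((4t)^{-t}\nu(A))^t$.

The set of $z\in W$ with $\nu(N[z])<1/(2m)$ is covered by the closed
neighborhoods of at most $m$ of its members, so it has measure less than
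$1/2$. Every other $z\in W$ has $\nu(N(z))\ge1/(4m)\ge(4t)^t\gamma$. Now
sample $z,y_1,\dots,y_t$ independently. The $y_i$ form a stable $t$-set
in $N(z)$ with probability at least
$\frac12(4t)^{-t^2}(4m)^{-t}\ge\gamma$. Conditioning on the $y_i$ shows
that this probability is less than $\gamma$, a contradiction. \qed

\noindent{\it Proof of Theorem~\ref{t:system}.} Suppose the theorem
fails in $G$. Among the $k$-systems that violate it, choose $I$ with
$N=\alpha(U(I))$ minimum. Thus $|I|>N(1/2-\theta(N))\ge N/3$. Put
$L=\ln N$ and $m=L^{63}$. Lemma~\ref{l:base} gives $k<4(tL)^{60}$, and
therefore
\begin{equation}\label{e:sizes}
L\ge t^{165},\qquad k<4(tL)^{60}\le L^{61},\qquad
(8tm)^{t^2q}\le N^{1/100}\ \text{ for }q\le\sqrt L.
\end{equation}
Call a set \emph{small} if its cost is at most $N^{1/10}$.

\begin{claim}\label{c:small}
Let $\alpha(W)\le m$ and $1/2-2\theta(N)\le\lambda\le1/2$. Any family of
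pairwise disjoint small $(\lambda,W)$-heavy sets covers fewer than
$N^{1/20}$ vertices.
\end{claim}
{\it Proof.} Suppose not. Then the costs add up to at least $N^{1/20}$.
So there are a power of two $s\le N^{1/10}$ and a subfamily $\cal F$
with all costs in $[s,2s)$ and total cost at least $N^{1/20}/L$.

We first find a number $m'$ with $k\le m'\le\min\{m,(s+k)^{315}\}$, and
a subfamily ${\cal F}'\subseteq\cal F$ of total cost at least $m'^2$,
such that
$$\alpha\Bigl(\,\bigcup_{J\in{\cal F}'}(U(J)\cap W)\Bigr)\le m'.$$
If $s+k\ge L^{1/5}$, take $m'=m$ and ${\cal F}'=\cal F$. Otherwise put
$q=2sk\le\sqrt L$ and $m'=tq\le(s+k)^3\le m$. Each $J\in\cal F$ has
$|U(J)\cap W|\le k|J|\le q$, and $|{\cal F}|\ge N^{1/20}/L^2$. By
Lemma~\ref{l:compress} and~(\ref{e:sizes}), a suitable ${\cal F}'$
exists with at least $N^{1/25}/L^2\ge m'^2$ members.

Choose members of ${\cal F}'$ whose total cost $\sigma$ satisfies
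$m'^2\le\sigma<m'^2+2s$. Let $I^*$ be their union and put $a=\sigma+m'$.
Then $\alpha(U(I^*))\le a$, and
$$a+k\le3m'^2+2s\le\min\{(s+k)^{640},N^{1/8}\}.$$
Hence $\theta(s)\le640\,\theta(a)$ and $\theta(N)\le\theta(a)/8$. The
chosen sets are disjoint and heavy, so
$$|I^*|>\sigma\bigl(\tfrac12-2\theta(N)-\delta\theta(s)\bigr)
\ge(a-\sqrt a)\,\frac{1-\theta(a)}2\ge a\bigl(\tfrac12-\theta(a)\bigr).$$
The last step uses $\sqrt a\,\theta(a)\ge1$, which holds since $a\ge k$.
The function $x(1/2-\theta(x))$ is increasing, so $I^*$ violates the
theorem. As $a<N$, this contradicts the choice of $I$. \qed

Put $\eta=N^{-1/30}$, $\lambda_j=1/2-\theta(N)-2j\eta$ and $T_j=N/2^j$.
Let $r$ be the least integer with $T_r<k/2$. Then $r\le2L$, and so
$\lambda_r\ge1/2-2\theta(N)$.

\begin{claim}\label{c:halve}
For $0\le j\le r$ there are sets $W_j$ and
$I_j\subseteq I\setminus W_j$ such that:
\begin{itemize}
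\item[(i)] $\alpha(W_j)\le jL^{61}$, and in particular
$\alpha(W_j)\le m$;
\item[(ii)] $I_j$ is $(\lambda_j,W_j)$-heavy and $|I_j|\ge N^{1/11}$;
\item[(iii)] all stable degrees in $G_{W_j}(I_j)$ are at most $T_j$.
\end{itemize}
\end{claim}
{\it Proof.} For $j=0$ take $W_0=\emptyset$ and $I_0=I$. For the
induction we use the following observation. Let $J$ be
$(\lambda,W)$-heavy with $|J|\ge N^{1/11}$, let $W'\supseteq W$, and let
$J'\subseteq J\setminus W'$ omit at most $N^{1/20}$ vertices of $J$.
Then $J'$ is $(\lambda-\eta,W')$-heavy. Indeed,
$c_{W'}(J')\le c_W(J)$ and $\eta\,c_W(J)\ge\eta|J|\ge N^{1/20}$.

Let $j<r$ and $\lambda=\lambda_j-\eta$. Remove from $I_j$ the members of
a maximal family of disjoint small $(\lambda,W_j)$-heavy subsets. By
Claim~\ref{c:small} and the observation, what remains is
$(\lambda,W_j)$-heavy. Let $J$ be a minimal heavy subset of it. Since
the family is maximal, $J$ is not small, so $|J|>N^{1/10}/4$.

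By Lemma~\ref{l:expander}, $G'=G_{W_j}(J)$ is a $(k/10)$-expander, and
its stable degrees are at most $T_j$. Put $S=T_j/2$. Since $T_j\ge k/2$,
we have $S/2\ge k/10$ and $S\ge(t\ln T_j)^{60}$. Let $Y$ be the set of
vertices of stable degree at least $S$ in $G'$. Lemma~\ref{l:few}
and~(\ref{e:sizes}) give $\alpha(Y)\le L^{61}$, and in particular
$|J\cap Y|\le L^{61}$.

Take $W_{j+1}=W_j\cup Y$ and $I_{j+1}=J\setminus Y$. Then (i) is clear
and (ii) follows from the observation. Finally (iii) holds because the
new block is an induced subgraph of $G'\setminus Y$. \qed

By (iii), every vertex of $I_r$ has more than $k/2$ legs in $W_r$. Keep
$q=t^{70}$ of them for each vertex. By~(\ref{e:sizes}) we have
$q\le\sqrt L$. So Lemma~\ref{l:compress} gives at least
$N^{1/11-1/100}\ge tq$ vertices of $I_r$ whose kept legs together have
stability number at most $tq$. Any $tq$ of these vertices form a
$q$-system $I'$ with $\alpha(U(I'))\le2tq=2|I'|$. Now
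Lemma~\ref{l:base} yields $t^{70}<4(t\ln(2t^{71}))^{60}$, which is
false. This proves Theorem~\ref{t:system}, and with it
Theorem~\ref{t:tech}. \qed

\section{On the $\alpha$-degeneracy of several other classes}
\label{sec:other}

\subsection{Excluding holes}

A \emph{hole} is an induced cycle on at least four vertices. The next
result extends the theorem of Chudnovsky and Seymour~\cite{cs}, with a
worse constant, from even holes to any modulus. Taking $r$ large and
even, it applies to graphs with no long even hole.

\begin{theorem}
For every $r\ge1$ there is a constant $c$ such that, for $s\ge2$, every
$K_{s,s}$-free graph with no hole of length divisible by $r$ has
$\alpha$-degeneracy at most $s^c$. If $s=2$ and the graph is nonempty,
some neighborhood is a union of a number of cliques bounded in terms of
$r$.
\end{theorem}
{\it Proof.} Let $h$ be large in terms of $r$. By Ramsey's theorem, a
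proper subdivision of $K_h$ has $3r$ branch vertices whose connecting
paths all have the same length modulo $r$. A cycle through exactly these
branch vertices is a hole of length divisible by $r$. So
Theorem~\ref{t:main} and Corollary~\ref{c:cliques} apply. \qed

\subsection{Classes defined by tree decompositions}

The \emph{tree-independence number} of $G$ is the least $f$ such that
$G$ has a tree decomposition whose bags have stability number at most
$f$. It is an upper bound on the $\alpha$-degeneracy, see~\cite{bghm}.
It can be unbounded in a hereditary class where treewidth is bounded by
a function of the clique number~\cite{ct}. The $\alpha$-degeneracy
cannot.

\begin{theorem}
A hereditary class whose triangle-free members have bounded treewidth
has bounded $\alpha$-degeneracy.
\end{theorem}
{\it Proof.} The graph $K_{s,s}$ and the proper subdivisions of
$K_{s+1}$ are triangle-free and have treewidth at least $s$. For large
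$s$ the class excludes them, and Theorem~\ref{t:main} applies. \qed

A class is \emph{fractionally tree-$\alpha$-fragile} if for every $r$
there is an $f$ with the following property. Each member $G$ has a
random induced subgraph that always has tree-independence number at most
$f$, and misses any given vertex with probability at most $1/r$. The
following was conjectured in~\cite{dmmy}.

\begin{theorem}
Every fractionally tree-$\alpha$-fragile class has bounded
$\alpha$-degeneracy.
\end{theorem}
{\it Proof.} The property passes to induced subgraphs, so we may assume
that the class is hereditary. Take $f$ for $r=10$, and put
$t=\max\{t_0,4f\}$ and $k=t^{10000}$.

Graphs of tree-independence number at most $f$ belong to $\Ct$. Indeed,
their bipartite induced subgraphs have treewidth less than $2f$, hence
average degree less than $4f$. Their 3-colorable induced subgraphs have
treewidth less than $3f$, whereas a proper subdivision of $K_t$ is
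3-colorable and has treewidth at least $t-1$.

Suppose that all stable degrees in a nonempty member $G$ are at least
$2k$. Make a maximum stable set $I$ into a $2k$-system, and let $G'$ be
the random subgraph. By Markov's inequality, $G'$ misses more than $k$
legs of a given $v\in I$ with probability at most $1/5$. So in some
outcome, at least $7\alpha(G)/10$ vertices of $I$ lie in $G'$ and have
stable degree at least $k$ there. This contradicts
Theorem~\ref{t:tech}. \qed

\begin{remark}\label{r:example}\rm
Theorem~\ref{t:tech} needs both conditions that define $\Ct$. Bicliques
show this for the condition on bipartite graphs. For the other, take a
finite covering graph of $K_{k,k}$ with girth greater than $4k$, and
turn each of the $k$ fibres over one side into a clique. All stable
degrees in the resulting graph are at least $k$. A bipartite induced
subgraph has at most two vertices in each of the $k$ cliques. It is
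therefore a forest plus a matching, and has average degree less than~3.
\end{remark}

\end{document}
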